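\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\MSbar}{\overline{\mbox{MS}}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Non-singlet exponents of arbitrary spin or rank in $O(N)\times O(m)$ spin models at $O(1/N^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We determine at $O(1/N^2)$, in $d$ dimensions, the scaling dimensions of two infinite classes of operators at the chiral and antichiral fixed points of the $O(N)\times O(m)$ model. The first consists of all leading twist $O(N)$ non-singlet bilinears, of any spin. The second consists of all $O(N)$ traceless products of any number of fields, and includes the chirality of noncoplanar magnets. The usual chiral operator is one member of each class. Its exponent corrects the expression given by Gracey in 2002, and the correction is confirmed by two loop perturbation theory.

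\vspace{1cm}

Frustrated magnets with noncollinear order are described near criticality by a $\phi^4$ theory with $O(N)\times O(m)$ symmetry, where $m=2$ for coplanar and $m=3$ for noncoplanar ordering, \cite{1,2}. For large enough $N$ this theory has a stable chiral fixed point and an unstable antichiral one, besides the Gaussian and Heisenberg points. Its renormalization group functions have been found in turn at three, five and six loops, \cite{3,4,5}, and it has also been studied with the conformal bootstrap, \cite{6,7}. Composite operators which are not $O(N)$ singlets govern the response to anisotropy and the onset of chiral order. The best known is the bilinear chirality, whose exponent $\phi_c$ has been computed for $m=2$ to six loops in three dimensions, \cite{8}, and to five loops in the $\MSbar$ scheme, \cite{9}.

The large $N$ method of \cite{10} complements these series since it is exact in $d$. It has given $\eta$ and $\nu$ at $O(1/N^2)$, \cite{3}, and the auxiliary field dimensions at $O(1/N)$, \cite{11}. Bilinears of all spins are known at $O(1/N)$, \cite{6}. To our knowledge the only non-singlet composite operator treated at $O(1/N^2)$ is the bilinear chirality at the chiral fixed point, in the work of Gracey, \cite{12}. More is known for $m=1$, where Derkachov and Manashov obtained the non-singlet twist two operators and the symmetric traceless tensors at this order, \cite{13}; see also \cite{14,15}. In this article we extend the result of \cite{12} to bilinears of every spin and $O(m)$ representation, and to traceless products of any number of fields with any Young symmetry, at both fixed points. The main results are (\ref{main1}) and (\ref{main2}). They do not follow by rescaling the $m=1$ exponents, because the graphs summed there now carry different matrix valued group factors. As is usual in this subject, we work order by order in $1/N$ for $2<d<4$ and use the conformal invariance of the fixed point.

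At criticality the Lagrangian can be written as, \cite{3},
\begin{equation}
L=\frac12\,\partial\phi^{a\alpha}\partial\phi^{a\alpha}+\frac12\,\Sigma^A\,t^A_{\alpha\beta}\,\phi^{a\alpha}\phi^{a\beta}
\end{equation}
where $1\le a\le N$, $1\le\alpha\le m$ and the $t^A$ are real symmetric matrices with $\tr\,t^At^B=\delta^{AB}$. At the chiral point they span all symmetric matrices, so that $\Sigma$ comprises a singlet $\sigma$ and a traceless tensor $T$. At the antichiral point only $T$ is present. We define
\begin{equation}
t^Bt^B=M~,\qquad t^Bt^At^B=v_A\,t^A~,\qquad \tr(t^At^Bt^C)\,t^Bt^C=w_A\,t^A
\end{equation}
with no sum on $A$. For the full set of matrices $t^A_{\alpha\beta}t^A_{\gamma\delta}=\frac12(\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma})$. Hence at the chiral point
\begin{equation}
M=v_\sigma=w_\sigma=\frac{m+1}{2}~,\qquad v_T=\frac12~,\qquad w_T=\frac{m+2}{4}~.
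\end{equation}
Removing the singlet $t^\sigma=1/\sqrt m$ gives the antichiral values
\begin{equation}
M=\frac{(m-1)(m+2)}{2m}~,\qquad v_T=\frac{m-2}{2m}~,\qquad w_T=\frac{(m-2)(m+4)}{4m}~.
\label{anti}
\end{equation}
We set $d=2\mu$, $\int_k=\pi^{-\mu}\int d^dk$ and
\begin{equation}
\kappa=\frac{2\Gamma(2\mu-2)}{\Gamma(\mu)\Gamma^2(\mu-1)\Gamma(2-\mu)}~,\qquad \bar\eta=\frac{2(2-\mu)}{\mu}\,\kappa~.
\end{equation}
With this measure a leading order $\phi$ line is $1/k^2$ and a $\Sigma$ line is $-\kappa\Gamma(\mu)(k^2)^{2-\mu}/N$. For $z^2=0$ the basic integral is
\begin{equation}
\int_k\frac{(z\cdot k)^\ell}{(k^2)^a((k-p)^2)^b}
=\frac{\Gamma(\mu-a+\ell)\Gamma(\mu-b)\Gamma(a+b-\mu)}{\Gamma(a)\Gamma(b)\Gamma(2\mu-a-b+\ell)}\,
\frac{(z\cdot p)^\ell}{(p^2)^{a+b-\mu}}
\label{G}
\end{equation}
and all integrals are defined by analytic continuation.

The field dimensions are $\Delta_\phi=\mu-1+\eta/2$ and $\Delta_A=2-\eta-\chi_A$, and we take these from the literature. First,
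\begin{equation}
\chi_A=\frac{2\kappa}{N}\left[v_A+2(2\mu-3)w_A\right]+O\!\left(\frac{1}{N^2}\right)
\label{chi}
\end{equation}
where the two terms are the two vertex graphs of the $O(N)$ model with their group factors, \cite{10,11}. Second, the result of \cite{3} for $\eta$ at either fixed point reads
\begin{equation}
\eta=\frac{M\bar\eta}{N}+\frac{\bar\eta^2}{N^2}\sum_A t^At^A\left[Mh_0+v_Ah_1+w_Ah_2\right]+O\!\left(\frac{1}{N^3}\right)
\label{eta}
\end{equation}
where the sum is a multiple of the unit matrix and
\begin{gather}
h_0=\Psi+\frac{\mu^2+\mu-1}{2\mu(\mu-1)}~,\qquad
h_1=\frac{\mu}{2-\mu}\left[\Psi+\frac{3-\mu}{2(2-\mu)}\right],\nonumber\\
h_2=\frac{\mu}{2-\mu}\left[(2\mu-3)\Psi+2(\mu-1)\right].
\end{gather}
Here, with $\psi$ the digamma function,
\begin{equation}
\Psi=B-\frac{\mu-3}{\mu-2}~,\qquad B=\psi(2\mu-2)+\psi(2-\mu)-\psi(\mu-1)-\psi(1)~.
\end{equation}

We begin with the bilinears $\phi^{a\alpha}(z\cdot\partial)^\ell\phi^{b\beta}$ which are traceless in $a$ and $b$, modulo total derivatives. Their $O(m)$ indices form a singlet ($\mathsf S$), a symmetric traceless tensor ($\mathsf T$) or an antisymmetric tensor ($\mathsf A$). Bose symmetry then fixes the $O(N)$ representation. We write their dimensions as $2\Delta_\phi+\ell+x_\ell$ and regard $x_\ell$ as a matrix acting on the two $O(m)$ indices. It will be built from
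\begin{equation}
X=t^A\otimes t^A,\quad Y=t^At^B\otimes t^Bt^A,\quad V=\sum_Av_A\,t^A\otimes t^A,\quad W=\sum_Aw_A\,t^A\otimes t^A .
\end{equation}
Let $P$ interchange the two indices and let $K$ contract them, so that $(P,K)=(1,m)$, $(1,0)$ and $(-1,0)$ on $\mathsf S$, $\mathsf T$ and $\mathsf A$. At the chiral point
\begin{equation}
X=\frac{P+K}{2}~,\quad Y=\frac{1+(m+2)P}{4}~,\quad V=\frac{1+X}{2}~,\quad W=\frac{1+(m+2)X}{4}~.
\label{XYVW}
\end{equation}
The antichiral matrices, marked here by a prime, are $X'=X-1/m$, $Y'=Y-2X/m+1/m^2$, $V'=v_TX'$ and $W'=w_TX'$, with the constants (\ref{anti}).

The amputated two point function with the operator inserted at zero momentum is proportional to $(z\cdot p)^\ell(p^2)^{x_\ell/2}$. As in the self-consistency method of \cite{10}, it solves the homogeneous Bethe-Salpeter equation. Thus $\Lambda(x_\ell)=1$, where
\begin{equation}
\int_k{\cal G}(k,p)\,(z\cdot k)^\ell(k^2)^{x/2}=\Lambda(x)\,(z\cdot p)^\ell(p^2)^{x/2}
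\label{BS}
\end{equation}
and ${\cal G}$ is the two particle irreducible kernel multiplied by two full propagators of momentum $k$. Tracelessness forces both $\phi$ lines to run through to the external legs. Therefore only two skeleton graphs contribute to $O(1/N^2)$. One is the exchange of a full $\Sigma$ line between full vertices, and the other is the crossed exchange of two $\Sigma$ lines.

The kernel ${\cal G}$ is homogeneous of degree $-d$. For $p\ll k$ it consists of a Taylor series in $p$ together with non-analytic terms. We will see for both graphs that the latter are suppressed by $p^2$, up to logarithms, so they affect only poles near $x=2$ and beyond. The term of order $p^\ell$ in the Taylor series gives a simple pole at $x=0$. Hence $\Lambda={\cal R}/x+{\cal F}+O(x/N)$ with ${\cal R}$ and ${\cal F}$ of order $1/N$, and
\begin{equation}
x_\ell={\cal R}\,(1+{\cal F})+O(1/N^3)~.
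\label{solve}
\end{equation}
Only the leading order of ${\cal F}$ is needed. With $j=\mu-1+\ell$, the integral (\ref{G}) gives at that order
\begin{equation}
\Lambda(x)=\frac{2\kappa X}{N}\,\frac{(\mu-1)(\mu-2)}{x\,(1-\frac x2)(j+\frac x2)(j-1+\frac x2)}
\end{equation}
and so
\begin{equation}
{\cal F}=\frac{\kappa\,r_\ell X}{N}\left(1-\frac1j-\frac1{j-1}\right),\qquad
r_\ell=\frac{(\mu-2)_\ell}{(\mu)_\ell}=\frac{(\mu-1)(\mu-2)}{j(j-1)}
\label{F}
\end{equation}
where $(a)_\ell=\Gamma(a+\ell)/\Gamma(a)$. In computing ${\cal R}$ we may set $p^2=0$. Indeed a term of order $p^\ell$ containing $p^2$ has fewer than $\ell$ powers of $k\cdot p$, and is orthogonal to $(z\cdot k)^\ell$. The Taylor series then takes the form $(k^2)^{-\mu}\sum_i\Phi_iy^i$ with $y=2k\cdot p/k^2$. The angular average of $(z\cdot k)^\ell y^\ell$ is $\ell!\,(z\cdot p)^\ell/(\mu)_\ell$, whence
\begin{equation}
{\cal R}=-\,\frac{2\,\ell!\,\Phi_\ell}{\Gamma(\mu)\,(\mu)_\ell}~.
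\label{res}
\end{equation}

For the single exchange we follow \cite{13} in summing the self-energy and vertex corrections by conformal invariance. Put $b=\Delta_A/2$ and $a=\Delta_\phi-b$. A Feynman parameter brings the three point function to the form
\begin{equation}
\langle\phi(x_1)\Sigma^A(0)\phi(x_2)\rangle\propto\frac{t^A}{(x_1^2)^b}\int_0^1
\frac{d\alpha\;\alpha^{a-1}(1-\alpha)^{b-1}}{[(x_2-\alpha x_1)^2+\alpha(1-\alpha)x_1^2]^{\Delta_\phi}}~.
\end{equation}
We Fourier transform and amputate the leg at $x_2$, which carries momentum $p$. The part which is not analytic in $p$ then has a factor $(p^2)^{1-\eta/2}$. At $p^2=0$ the analytic part is proportional to
\begin{equation}
\int_0^1\frac{d\alpha\;\alpha^{a-1}(1-\alpha)^{b-1}}{((k-\alpha p)^2)^{\mu-b}}\propto(k^2)^{b-\mu}f(y)~,\qquad
f(y)={}_2F_1(\mu-b,a;\Delta_\phi;y)~.
\end{equation}
The contribution to ${\cal G}$ is the square of this divided by the $\Sigma^A$ propagator at momentum $k-p$. It is therefore proportional to $(k^2)^{-\mu}(1-y)^{\mu-2b}f^2$. By Euler's transformation
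\begin{equation}
(1-y)^{\mu-2b}f={}_2F_1(-\tfrac12\chi_A,b;\Delta_\phi;y)=1+O(1/N)
\end{equation}
so that $(1-y)^{\mu-2b}f^2=2f-(1-y)^{2b-\mu}+O(1/N^2)$. The coefficient of $y^\ell/\ell!$ in this function is
\begin{equation}
\frac{2(\mu-b)_\ell(a)_\ell}{(\Delta_\phi)_\ell}-(\mu-2b)_\ell
=(\mu-2)_\ell\left[1+\eta\,s_\ell+\chi_As'_\ell+O(1/N^2)\right]
\end{equation}
where $s_\ell=\psi(j-1)-\psi(\mu-2)$ and $s'_\ell=\psi(j)-\psi(\mu-1)$. From (\ref{res}) the residue of the single exchange is
\begin{equation}
{\cal R}_1=\frac{2\kappa\,r_\ell}{N}\sum_At^A\otimes t^A\left[1+\frac{\theta_A}{N}+\eta\,s_\ell+\chi_As'_\ell\right].
\label{R1}
\end{equation}
The constant $\theta_A$ is the first correction to the normalization and does not depend on $\ell$. It comes from the $\phi$ self-energy, with group factor $M$, the two vertex graphs, with factors $v_A$ and $w_A$, and the three $\Sigma$ self-energy graphs, with factors $M$, $v_A$ and $w_A$. So $\theta_A$ is a linear combination of $M$, $v_A$ and $w_A$ whose coefficients depend only on $\mu$. We fix them below.

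The crossed exchange contributes
\begin{equation}
\frac{\kappa^2\Gamma^2(\mu)\,Y}{N^2(k^2)^2}\int_qU(q)\,U(k+p-q)~,\qquad U(q)=\frac{((q-p)^2)^{2-\mu}}{q^2}
\end{equation}
to ${\cal G}$. The regions where $q$ or $k-q$ is of order $p$ give terms of relative order $p^2/k^2$. At $p^2=0$ we have $U(q)=(\mu-2)\int_0^1d\alpha\,\alpha^{\mu-3}((q-\alpha p)^2)^{1-\mu}$, as one sees by expanding both sides in $q\cdot p$. Then (\ref{G}) evaluates the $q$ integral as
\begin{equation}
\frac{(\mu-2)(k^2)^{2-\mu}}{\Gamma(\mu-1)}\int_0^1\!\!\int_0^1d\alpha\,d\beta\,(\alpha\beta)^{\mu-3}\left[1-(\alpha+\beta-1)y\right]^{2-\mu}
\end{equation}
and (\ref{res}) gives
\begin{equation}
{\cal R}_2=-\,\frac{2\kappa^2r_\ell}{N^2}\,\frac{\mu-1}{\mu-2}\,\rho_\ell\,Y
\label{R2}
\end{equation}
with
\begin{align}
\rho_\ell&=(\mu-2)^2\int_0^1\!\!\int_0^1d\alpha\,d\beta\,(\alpha\beta)^{\mu-3}(\alpha+\beta-1)^\ell\nonumber\\
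&=\sum_{i=0}^\ell\frac{(-1)^i\,\ell!}{(\ell-i)!\,(\mu-1)_i}\,\frac{\mu-2}{\mu-2+\ell-i}~.
\end{align}
This integral also occurs in \cite{13,15}. Its first values are $\rho_0=1$ and $\rho_1=(\mu-3)/(\mu-1)$.

To find $\theta_A$ we use current conservation, a device familiar from the analytic bootstrap, \cite{6,16}. The operator with $\ell=1$ in the channel $\mathsf S$ is the $O(N)$ Noether current, and so $x_1=-\eta$ there. In this channel $t^A\otimes t^A$ acts as $t^At^A$, $X$ as $M$ and $Y$ as $\sum_Av_At^At^A$. Also $2\kappa r_1=-\bar\eta$. We insert (\ref{F}), (\ref{R1}) and (\ref{R2}) into (\ref{solve}) and compare with (\ref{eta}). The $O(1/N)$ terms agree, and the $O(1/N^2)$ terms require
\begin{align}
\sum_At^At^A\Big[\theta_A&+\frac{\bar\eta M}{\mu-2}+\frac{N\chi_A}{\mu-1}
-\frac{\bar\eta M(\mu^2-3\mu+1)}{2\mu(\mu-1)}\nonumber\\
&-\frac{\kappa(\mu-3)v_A}{\mu-2}-\bar\eta\,(Mh_0+v_Ah_1+w_Ah_2)\Big]=0~.
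\end{align}
The bracket is a linear combination of $M$, $v_A$ and $w_A$ with coefficients independent of $m$ and of the fixed point. The three functions of $m$ in (\ref{anti}) are linearly independent, so each coefficient vanishes. This gives
\begin{align}
\theta_A=\bar\eta MB&+2\kappa v_A\left[B-\frac1{\mu-1}\right]\nonumber\\
&+2\kappa w_A\left[(2\mu-3)\left(B-\frac2{\mu-1}\right)+\frac{3\mu-5}{\mu-2}\right].
\end{align}
Collecting terms, with $u_\ell=\psi(j)-\psi(\mu)$, we obtain our first result. For every $\ell\ge0$, in each channel and at both fixed points,
\begin{align}
x_\ell={}&\frac{2\kappa\,r_\ell}{N}X+\frac{2\kappa^2r_\ell}{N^2}\bigg\{\frac{2(2-\mu)}{\mu}(B+s_\ell)\,MX+2(B+u_\ell)\,V\nonumber\\
&+2\left[(2\mu-3)(B+2u_\ell)+\frac{3\mu-5}{\mu-2}\right]W\nonumber\\
&+r_\ell\left(1-\frac1j-\frac1{j-1}\right)X^2-\frac{\mu-1}{\mu-2}\,\rho_\ell\,Y\bigg\}+O\!\left(\frac1{N^3}\right).
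\label{main1}
\end{align}

Next we consider the products $\phi^{a_1\alpha_1}\cdots\phi^{a_n\alpha_n}$ with all $O(N)$ traces removed, at fixed $n$. These have the lowest canonical dimension in their $O(N)$ representations, so they mix only among themselves. We use the following rule, established in section 3 of \cite{13}. Multiply each $\Sigma$ line by $(k^2)^{-\delta}$ and subtract subdivergences minimally. Then, up to $O(1/N^2)$, a graph with $n_\Sigma$ auxiliary lines contributes $-2n_\Sigma$ times its simple pole residue in $\delta$ to the matrix of anomalous dimensions. The proof rests on the vanishing of an extra term in the renormalization group equation, which is generated by the $O(1/N)$ graphs. In our case each of these has a single auxiliary line, so the argument applies to $\sigma$ and $T$ separately.

Graphs involving one leg of the operator supply $n\eta/2$. Those involving two legs $i$ and $j$ are the same for all $n$, and so sum to the matrix $x_0^{(ij)}$ of (\ref{main1}). Two exchanges on disjoint pairs leave a pure double pole after subtraction. There remain two graphs with three legs. We evaluate them at zero external momenta with an infrared cutoff on the last integration.

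In the first, one leg $j$ exchanges a $\Sigma$ with leg $l$ and then with leg $i$. The group factor is $X_{ij}X_{jl}$ and there is one such graph for each ordered triple. By (\ref{G}) the inner loop is
\begin{equation}
-\,\frac{\kappa}{N\delta}\left[1+\frac{\delta}{\mu-1}+O(\delta^2)\right](q^2)^{-\delta}
\end{equation}
where $q$ is the outer loop momentum. Integrating over $q^2>1$ and subtracting the subdivergence leaves the pole part
\begin{equation}
\frac{\kappa^2}{N^2}\left[-\frac1{2\delta^2}+\frac1{2(\mu-1)\delta}\right].
\end{equation}
The contribution is therefore $-2\kappa^2X_{ij}X_{jl}/((\mu-1)N^2)$.

In the second, three legs are joined by $\Sigma$ lines to a closed $\phi$ loop. The loop carries a factor $-N\,\tr(t^At^Bt^C)$, and there is one such graph for each unordered triple. It has no subdivergences and equals $-\kappa^3\Gamma^3(\mu)J\,\Theta_{ijl}/N^2$, where $\Theta_{ijl}=\tr(t^At^Bt^C)\,t^A_it^B_jt^C_l$. In coordinate space, as far as the pole is concerned,
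\begin{equation}
J=\int_{x_1}\int_{x_2}\int_{x_3}\frac{1}{(x_1^2x_2^2x_3^2)^{1-\delta}\,(x_{12}^2x_{23}^2x_{31}^2)^{\mu-1}}~.
\end{equation}
The Fourier transform factors of the two kinds of line cancel. We put $x=e^\tau\hat x$ and $E_s=s+\mu-1$, and use the Gegenbauer expansion, \cite{17},
\begin{equation}
(x_{12}^2)^{1-\mu}=(|x_1||x_2|)^{1-\mu}\sum_{s=0}^\infty C_s^{\mu-1}(\hat x_1\cdot\hat x_2)\,e^{-E_s|\tau_1-\tau_2|}~.
\end{equation}
The angular integrals force the same $s$ on all three lines and give $8(\mu-1)^2C_s^{\mu-1}(1)/(\Gamma^3(\mu)E_s^2)$. The two relative $\tau$ integrals give $3/(2E_s^2)$ and the overall scale gives $1/(6\delta)$. So the pole is
\begin{equation}
J=\frac{2(\mu-1)^2}{\delta\,\Gamma^3(\mu)}\sum_{s=0}^\infty\frac{(2\mu-2)_s}{s!\,E_s^4}~.
\label{J}
\end{equation}
Euler's beta integral shows that
\begin{equation}
\sum_{s=0}^\infty\frac{(2\mu-2)_s}{s!\,(E_s-t)}=\frac{\Gamma(\mu-1-t)\Gamma(3-2\mu)}{\Gamma(2-\mu-t)}
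\end{equation}
for $\mu<3/2$. The part odd in $t$ continues to all $\mu<2$ and yields
\begin{equation}
\sum_{s=0}^\infty\frac{(2\mu-2)_s}{s!\,(E_s^2-t^2)}
=\frac{\Gamma(\mu-1+t)\Gamma(\mu-1-t)}{\kappa\,(\mu-1)\,\Gamma^2(\mu-1)}\,\frac{\sin\pi t}{\pi t}~.
\end{equation}
From the $t^2$ term, the sum in (\ref{J}) is $R_1/(\kappa(\mu-1))$ with $R_1=\psi'(\mu-1)-\psi'(1)$. As $n_\Sigma=3$, this graph contributes $12\kappa^2(\mu-1)R_1\Theta_{ijl}/N^2$.

This gives our second result. The dimensions of the traceless $n$ field operators are the eigenvalues of
\begin{equation}
H=n\Delta_\phi+\sum_{i<j}x_0^{(ij)}
+\frac{\kappa^2}{N^2}\bigg[12(\mu-1)R_1\,{\cal T}-\frac{2}{\mu-1}{\sum}'X_{ij}X_{jl}\bigg]+O\!\left(\frac1{N^3}\right)
\label{main2}
\end{equation}
where ${\cal T}=\sum_{i<j<l}\Theta_{ijl}$ and the primed sum is over ordered triples of distinct legs.

To diagonalize $H$ let ${\cal X}=\sum_{i<j}X_{ij}$. At the chiral point $\{t^A,t^B\}=2\,\tr(t^At^Bt^C)t^C$. Hence $\{X_{ij},X_{jl}\}=2\Theta_{ijl}$ and the primed sum is $6{\cal T}$. At the antichiral point the anticommutator has an additional term $2\delta^{AB}/m$, and the sum is $6{\cal T}'+2(n-2){\cal X}'/m$. Moreover $\Theta'_{ijl}=\Theta_{ijl}-(X_{ij}+X_{jl}+X_{il})/m+2/m^2$. In both cases it is therefore enough to know ${\cal P}=\sum_{i<j}P_{ij}$, ${\cal K}=\sum_{i<j}K_{ij}$ and the chiral ${\cal T}$.

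If the $O(N)$ indices have Young diagram $\lambda$, Bose symmetry places the other indices in the $GL(m)$ representation $\lambda$. This splits into $O(m)$ representations with diagrams $\omega$. Let $c$ denote the column number minus the row number of a box of $\lambda$. The sum of all transpositions acts as $\sum c$, and the sum of all three-cycles as $\sum c^2-\binom n2$, \cite{18}. The $O(m)$ Casimir is $n(m-1)+2({\cal P}-{\cal K})$. Expanding $2\Theta_{ijl}=\{X_{ij},X_{jl}\}$ with (\ref{XYVW}), we find
\begin{gather}
{\cal P}=\sum c~,\qquad {\cal K}={\cal P}+\frac12\Big[n(m-1)-\sum_r\omega_r(\omega_r+m-2r)\Big],\nonumber\\
8{\cal T}=\sum c^2-\binom n2+{\cal Q}~,\qquad {\cal Q}={\sum}'K_{ij}K_{jl}~.
\label{eig}
\end{gather}
If $\omega$ has $n$ boxes then ${\cal Q}=0$. If it has $n-2$ boxes then products of two disjoint contractions vanish, and squaring ${\cal K}$ gives ${\cal Q}={\cal K}({\cal K}-m)$. For $m=2$, writing the $t^A$ in terms of Pauli matrices gives $2\Theta_{ijl}=X_{ij}+X_{jl}+X_{il}-1$. The whole spectrum then follows from
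\begin{equation}
{\cal X}=\frac{n(n-3)+(\lambda_1-\lambda_2)(\lambda_1-\lambda_2+2)-q^2}{4}~,\qquad
2{\cal T}=(n-2){\cal X}-\binom n3
\end{equation}
where $q$ is the $O(2)$ charge.

For $m\ge3$ the same $\omega$ can occur more than once in $\lambda$. Such operators are degenerate at $O(1/N)$, and ${\cal Q}$ can split them at $O(1/N^2)$. To exhibit this, write the operators as polynomials in the vectors $\xi_r^\alpha=e_r^a\phi^{a\alpha}$, with $e_r\cdot e_s=0$. Then ${\cal Q}=\sum_{r,s,t}(\xi_r\cdot\xi_s)(\xi_t\cdot\partial_r)(\partial_s\cdot\partial_t)$. For $\lambda=(4,2)$ and $\omega=(2)$ there are two operators,
\begin{equation}
f_1=\left[\xi_1^2\xi_2^2-(\xi_1\cdot\xi_2)^2\right](\zeta\cdot\xi_1)^2~,\qquad
f_2=\xi_1^2\left[(\zeta\cdot\xi_2)\,\xi_1-(\zeta\cdot\xi_1)\,\xi_2\right]^2
\end{equation}
with $\zeta^2=0$. Differentiation gives ${\cal Q}f_1=8f_1+4f_2$ and ${\cal Q}f_2=(8-4m)f_1+(6m+12)f_2$. Since $\sum c^2=\binom62$, the two levels have
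\begin{equation}
8{\cal T}=3m+10\pm\sqrt{9m^2-4m+36}~.
\end{equation}

We now compare with earlier work. For $m=1$ every group factor at the chiral point equals one. Then (\ref{main1}) reduces, for all $d$ and $\ell$, to the non-singlet exponent of \cite{13}, as it appears in equation (3.14) of \cite{15}. For instance, in three dimensions the $O(1/N^2)$ terms of $\eta+x_2$ and $\eta+x_3$ are $-696/125$ and $-263104/128625$ in units of $\bar\eta^2$, as in \cite{15}. Also the $n^3$ term of (\ref{main2}) becomes $16(\pi^2-12)n^3/(3\pi^4N^2)$, in agreement with the large charge saddle point, \cite{19}.

The chiral operator is the case $\ell=0$ in the channel $\mathsf A$. In the notation of \cite{12}, $\phi_c=(2-\eta_c)\nu$ with $\eta_c=\eta+\eta_{\cal O}$, and $\eta_{\cal O}$ is our $x_0$. At the chiral point (\ref{main1}) gives
\begin{align}
\eta_{\cal O}=-\frac{\kappa}{N}+\frac{\kappa^2}{N^2}\bigg\{&\frac{(2\mu-1)B}{2}-\frac{1}{2(\mu-1)}\nonumber\\
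&+(m+1)\left[\frac{\mu-2}{\mu-1}-\frac{(2\mu^2-5\mu+4)B}{2\mu}\right]\bigg\}+O\!\left(\frac1{N^3}\right).
\label{etaO}
\end{align}
We read the prefactor $\eta_1$ of the $O(1/N^2)$ term in \cite{12} as $\eta_1^2$, which the three dimensional value given there requires. That expression then equals (\ref{etaO}) plus
\begin{equation}
-\,\frac{(m+1)(\mu^2-5\mu+5)\,\kappa^2}{2\mu(\mu-1)N^2}~.
\label{diff}
\end{equation}
Two tests show that this term should be absent. First, at $m=-2$ the five factors $MX$, $V$, $W$, $X^2$ and $Y$ all equal $1/4$ in the channel $\mathsf A$. So $\eta_{\cal O}$ must become the $O(N)$ crossover result of \cite{13,14} with $N$ replaced by $-2N$. This is true of (\ref{etaO}), whereas (\ref{diff}) does not vanish at $m=-2$.

The second test is independent of the large $N$ formalism. In $d=4-2\epsilon$ at the chiral point, (\ref{main1}) becomes
\begin{equation}
x_0=\frac{4\epsilon(1-\epsilon)X}{N}
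+\frac{-4\left[3+(m+4)X\right]\epsilon+2\left[19+10(m+3)X-(m+2)P\right]\epsilon^2}{N^2}
\label{eps}
\end{equation}
up to terms of order $\epsilon^3$ or $1/N^3$. For a general quartic coupling $g_{IJKL}$, the two loop anomalous dimension matrix of the bilinears, without $\eta$, is $g_{IJKL}-g_{IKRS}\,g_{JLRS}$; see for example \cite{20}. For the chiral operator this is
\begin{equation}
\eta_{\cal O}=\frac{g_1}{3}-\frac{g_2}{2}-\frac{(mN+6)(g_1-g_2)^2}{36}
-(m+N-1)\left[\frac{(g_1-g_2)g_2}{18}-\frac{g_2^2}{72}\right]
\label{two}
\end{equation}
where $g_1$ and $g_2$ are the couplings $u$ and $v$ of \cite{3}. Apart from an overall sign convention, (\ref{two}) agrees with the series printed in \cite{9} for $m=2$ and $N=2,3$. The $\beta$-functions of \cite{3} place the chiral point at
\begin{align}
g_1&=\frac{12\epsilon}{N}-\frac{12(m+7)\epsilon-36(m+5)\epsilon^2}{N^2}+\ldots\nonumber\\
g_2&=\frac{12\epsilon}{N}-\frac{12(m+4)\epsilon-36(m+3)\epsilon^2}{N^2}+\ldots
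\end{align}
The $1/N^2$ coefficient of (\ref{two}) is then $2(m-2)\epsilon+(12-8m)\epsilon^2$. This agrees with (\ref{eps}) at $X=-\frac12$, $P=-1$, while (\ref{diff}) would add $(m+1)\epsilon^2$. The same calculation confirms (\ref{eps}) in the channels $\mathsf S$ and $\mathsf T$. At the antichiral point with $m=2$, both (\ref{main1}) and (\ref{two}) give the coefficient $8\epsilon-8\epsilon^2$.

We note that \cite{9} reports agreement between its series for $\phi_c$ and a large $N$ expression. We do not reproduce such agreement for the formula in the August 2002 preprint \cite{12}, which is also the one evaluated in \cite{6}. If an amended formula was used in \cite{9}, the special case (\ref{etaO}) should be regarded as an independent derivation of it.

Finally we specialize to the chiral point in three dimensions, where $\kappa=4/\pi^2$, $B=0$ and $R_1=\pi^2/3$. For $\ell=0$ the braces in (\ref{main1}) collapse to $mX-1$, and (\ref{main2}) becomes
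\begin{equation}
H=\frac{n(1+\eta)}{2}+\frac{8{\cal X}}{\pi^2N}
+\frac{32}{\pi^4N^2}\left[m{\cal X}-\binom n2+(\pi^2-12){\cal T}\right]
\end{equation}
with
\begin{equation}
\eta=\frac{4(m+1)}{3\pi^2N}+\frac{16(m^2-7m-26)}{27\pi^4N^2}~.
\end{equation}
Here and below terms of order $1/N^3$ are omitted. The bilinears of spin zero and one are listed in Table 1. Its last two rows are the currents which would be conserved if the symmetry were $O(mN)$.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c||c|c|}
\hline
$\ell$ & $O(N)$ & $O(m)$ & $D_1$ & $D_2$\\
\hline
0 & $\mathsf T$ & $\mathsf S$ & $16(m+1)/3$ & $64(7m^2+5m-20)/27$\\
0 & $\mathsf T$ & $\mathsf T$ & $4(m+4)/3$ & $16(m^2+20m-80)/27$\\
0 & $\mathsf A$ & $\mathsf A$ & $4(m-2)/3$ & $16(m^2-34m-80)/27$\\
1 & $\mathsf A$ & $\mathsf S$ & $0$ & $0$\\
1 & $\mathsf A$ & $\mathsf T$ & $4m/3$ & $16m(m+8)/27$\\
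1 & $\mathsf T$ & $\mathsf A$ & $4(m+2)/3$ & $16(m+2)(m-24)/27$\\
\hline
\end{tabular}
\end{center}
\begin{center}
{Table 1. Dimensions $1+\ell+D_1/(\pi^2N)+D_2/(\pi^4N^2)$ of bilinears at the chiral fixed point in three dimensions.}
\end{center}
\end{table}

The chirality of an ordering with $m$ independent directions is $\epsilon_{\alpha_1\ldots\alpha_m}\phi^{a_1\alpha_1}\cdots\phi^{a_m\alpha_m}$. It has ${\cal X}=-\frac12\binom m2$ and ${\cal T}=\frac14\binom m3$, so that its dimension is
\begin{align}
\frac m2-\frac{4m(m-2)}{3\pi^2N}+\frac{4m}{27\pi^4N^2}\Big[&2(m^2-7m-26)-54(m-1)(m+2)\nonumber\\
&+9(\pi^2-12)(m-1)(m-2)\Big].
\end{align}
For noncoplanar magnets, $m=3$, this is $\frac32-4/(\pi^2N)+8(9\pi^2-416)/(9\pi^4N^2)$.

For the crossover exponent we also need $\nu$. The result of \cite{3} in three dimensions is
\begin{equation}
\frac1\nu=1+\frac{16(m+1)}{3\pi^2N}+\frac{64(7m^2+5m-20)+108(m^2+3m+4)\pi^2}{27\pi^4N^2}~.
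\end{equation}
At $m=2$ the $1/N^2$ coefficient of $\nu$ is $8(80-21\pi^2)/(3\pi^4)$. This reproduces the values $0.697$ and $0.743$ for $N=7$ and $8$ listed in \cite{4}, and it too differs from the coefficient used in \cite{12}. Combining it with Table 1 we find
\begin{equation}
\phi_c=2-\frac{4(3m+2)}{\pi^2N}-\frac{72(m^2+3m+4)\pi^2-16(17m^2+58m+104)}{9\pi^4N^2}~.
\end{equation}
For $m=2$, with $\beta_c=3\nu-\phi_c$ and $\gamma_c=2\phi_c-3\nu$, the chiral exponents are
\begin{align}
\eta_c&=-\frac{256}{3\pi^4N^2}~,&
\phi_c&=2-\frac{32}{\pi^2N}-\frac{16(7\pi^2-32)}{\pi^4N^2}~,\nonumber\\
\beta_c&=1-\frac{16}{\pi^2N}-\frac{8(7\pi^2-16)}{\pi^4N^2}~,&
\gamma_c&=1-\frac{16}{\pi^2N}-\frac{8(7\pi^2-48)}{\pi^4N^2}~.
\end{align}
The second correction to $\phi_c$ is $-6.09/N^2$, in place of the $-15.37/N^2$ of \cite{12}. These series describe the fixed point which is continuously connected to $N=\infty$. For $m=2$ in three dimensions the six loop analysis indicates that it exists only above $N\approx6$, \cite{5}, and the bootstrap also disfavours $N=2$ and $3$, \cite{7}. We therefore draw no conclusions for those two values.

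In summary, (\ref{main1}) and (\ref{main2}) give the $O(1/N^2)$ dimensions, for any $m$ and $2<d<4$, of all leading twist non-singlet bilinears and of all traceless products of fields at the chiral and antichiral fixed points. They include the corrected chiral exponent, the two quadratic $O(N)$ anisotropies and the chirality for noncoplanar order. They also provide a check at every loop order on perturbative calculations of these operators. We have not treated $O(N)$ singlets, where the operator can be inserted in a closed $\phi$ loop. That would require the group decomposition of the additional graphs evaluated for $m=1$ in \cite{15}.

\begin{thebibliography}{99}
\bibitem{1} H. Kawamura, Phys. Rev. {\bf B38} (1988), 4916; J. Phys. Condens. Matter {\bf 10} (1998), 4707.
\bibitem{2} A. Pelissetto \& E. Vicari, Phys. Rept. {\bf 368} (2002), 549.
\bibitem{3} A. Pelissetto, P. Rossi \& E. Vicari, Nucl. Phys. {\bf B607} (2001), 605, hep-th/0104024.
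\bibitem{4} P. Calabrese \& P. Parruccini, cond-mat/0308037.
\bibitem{5} M.V. Kompaniets, A. Kudlis \& A.I. Sokolov, arXiv:1911.01091.
\bibitem{6} J. Henriksson, S.R. Kousvos \& A. Stergiou, arXiv:2004.14388.
\bibitem{7} M. Reehorst, S. Rychkov, B. Sirois \& B.C. van Rees, arXiv:2405.19411.
\bibitem{8} A. Pelissetto, P. Rossi \& E. Vicari, cond-mat/0106525.
\bibitem{9} P. Calabrese, P. Parruccini, A. Pelissetto \& E. Vicari, cond-mat/0405667.
\bibitem{10} A.N. Vasil'ev, Yu.M. Pis'mak \& J.R. Honkonen, Theor. Math. Phys. {\bf 46} (1981), 104; {\bf 47} (1981), 465.
\bibitem{11} J.A. Gracey, hep-th/0209053.
\bibitem{12} J.A. Gracey, {\em Chiral exponents in $O(N)\times O(m)$ spin models at $O(1/N^2)$}, cond-mat/0208309.
\bibitem{13} S.\'E. Derkachov \& A.N. Manashov, Nucl. Phys. {\bf B522} (1998), 301, hep-th/9710015.
\bibitem{14} J.A. Gracey, cond-mat/0206098.
\bibitem{15} A.N. Manashov, E.D. Skvortsov \& M. Strohmaier, arXiv:1706.09256.
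\bibitem{16} L.F. Alday, J. Henriksson \& M. van Loon, arXiv:1907.02445.
\bibitem{17} K.G. Chetyrkin, A.L. Kataev \& F.V. Tkachov, Nucl. Phys. {\bf B174} (1980), 345.
\bibitem{18} A.-A.A. Jucys, Rep. Math. Phys. {\bf 5} (1974), 107.
\bibitem{19} S. Giombi \& J. Hyman, arXiv:2011.11622.
\bibitem{20} H. Osborn \& A. Stergiou, arXiv:1707.06165.
\end{thebibliography}

\end{document}
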